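\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\textbf{Proof.}}{\hspace*{\fill}{$\Box$}\par\medskip}

\begin{document}
\title{Free by cyclic groups are bicombable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every (finite rank free) by $\Z$ group has an equivariant
synchronous bicombing whose length function is linear. The main step is a
combination theorem for splittings in which a homomorphism to $\Z$ is
injective on every edge group. In particular the Gersten group is
bicombable, although it is neither CAT(0) nor hierarchically hyperbolic.
\end{abstract}

\section{Introduction}
Much of what is known about non positively curved groups depends on just
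one feature: any two elements can be joined by a path, in such a way that
paths with nearby endpoints stay close at equal times. A group with an
equivariant choice of such paths is called bicombable, and it is called
combable if we only ask this of the paths starting at the identity (we
follow the terminology of \cite{br03}). Hyperbolic groups, CAT(0) groups
and biautomatic groups all have bicombings in which the length of a path is
bounded linearly by the distance between its ends. We call these linear
bicombings. Their existence alone gives a quadratic isoperimetric
inequality and a solution to the conjugacy problem.

The free by cyclic groups $F_n\rtimes_\phi\Z$ are known to have both of
these consequences. The quadratic inequality was proved by Macura \cite{mac}
when $\phi$ has polynomial growth and by Bridson and Groves \cite{bg} in
general, whereas the conjugacy problem was solved by different methods in
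\cite{bmmv}. However the usual explanations are not available. Gersten's
example in \cite{ger} is not CAT(0), and there are examples which are not
automatic, by unpublished work of Bridson and Reeves that is reported in
\cite{bg}. This led Bridson and Vogtmann \cite{bv} to ask which free by
cyclic groups are automatic and which are CAT(0). Here we consider the
question for the geometric property that underlies both: which free by
cyclic groups are combable, and which are bicombable?

All of them are asynchronously combable by \cite{br93}. Synchronous
bicombings have so far come from some stronger structure. Thus they exist
in the hyperbolic case \cite{brk} and for the various CAT(0) examples, on
which see the recent paper \cite{del}. They also exist, by \cite{hhp} or
\cite{dms}, for the hierarchically hyperbolic free by cyclic groups, and
these were shown in \cite{bggh} to be exactly the ones having a coarse
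median. But many free by cyclic groups have no coarse median \cite{mp}. One
of these is the Gersten group, and as far as we are aware it was not known
whether this group is even combable. We prove in Theorem \ref{main} that
every free by cyclic group has a linear bicombing.

Our starting point is the treatment of tubular groups by Button in
\cite{but}. He shows that a tubular group is free by cyclic when it has a
homomorphism $\chi$ to $\Z$ which kills no edge group, and he then uses
$\chi$ as a common scale on all of the edge groups. This turns the
compatibility conditions for a cubulation into a problem on a line, which
he solves by enclosing the data between two points. We use $\chi$ in the
same manner. A path through a tree of spaces is described by the values of
$\chi$ at which it crosses the edge spaces, and we obtain control of these
values by enclosing each of them between two points that move slowly with
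the start of the path.

In Section 2 we look at the cosets of cyclic subgroups on which $\chi$ is
non zero, which we call lines, and at the rate at which they diverge.
Section 3 contains the combination result, Theorem \ref{comb}. The two ends
of the path travel towards each other until they reach a common vertex
space and are then joined up inside it. The delicate point is the timing,
because moving an endpoint by one step can alter the lengths of unboundedly
many parts of the path. This is dealt with in Lemma \ref{stable}.
In Section 4 we apply Theorem \ref{comb} inductively to automorphisms of
polynomial growth, and the general case then follows from the relative
hyperbolicity established in \cite{gl,gh,dl}. We recover the results of
\cite{bg} and \cite{bmmv} mentioned above, and we also find that all
asymptotic cones are contractible. Section 5 gives examples.

We do not claim that all subpaths of our paths have linear length, which is
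the extra condition in the definition of a semihyperbolic group \cite{ab}.

\section{Lines in free by cyclic groups}
By a model for a finitely generated group $G$ we mean the vertex set $X$ of
a connected locally finite graph, with its path metric $d$, where $G$ acts
on the graph and the action on $X$ is free with finitely many orbits. A map
$f$ is coarsely Lipschitz if $d(f(x),f(x'))\leq C(d(x,x')+1)$ for some $C$,
and products are given the sum metric. A {\it linear bicombing} is a map
$\sigma:X\times X\times[0,\infty)\rightarrow X$ such that
\begin{enumerate}
\item[(B1)] $\sigma(gx,gy,t)=g\sigma(x,y,t)$ for all $g\in G$,
\item[(B2)] $\sigma$ is coarsely Lipschitz,
\item[(B3)] $\sigma(x,y,0)=x$, and there is $C$ such that $\sigma(x,y,t)=y$
whenever $t\geq C(d(x,y)+1)$.
\end{enumerate}
Any two models are equivariantly quasi-isometric, so the existence of
$\sigma$ depends only on $G$. To obtain a bicombing by words, we take $X=G$,
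include the identity among the generators and join the values of $\sigma$
at consecutive integer times by words of one fixed length.

From now on $C$ denotes a constant which can change from one occurrence to
the next. It may depend on the group, model, family of lines and bicombings
under discussion, but never on the particular points, lines or times.
Two paths are {\it close} if they are within $C$ of each other at all times.

A free by cyclic group will be a group $G$ together with a non zero
homomorphism $\chi:G\rightarrow\Z$ whose kernel $F$ is free of finite rank,
possibly zero. Such a group is torsion free. On a model $X$ we fix a height
function $\chi:X\rightarrow\Z$ with $\chi(gx)=\chi(g)+\chi(x)$, which is
necessarily Lipschitz. A {\it line} is an orbit $L=\langle a_L\rangle x$
where $\chi(a_L)>0$, and a {\it family} of lines is a union of finitely many
$G$-orbits of lines. For $h\in\R$ let $L(h)$ be the highest point of $L$
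with height at most $h$, so that $L(\chi(x))=x$ for $x\in L$. Within a
family we have
\begin{equation} \label{line}
|\chi(L(h))-h|\leq C\quad\mbox{and}\quad d(L(h),L(h'))\leq C|h-h'|
\quad\mbox{for }h,h'\in\Z.
\end{equation}
Two lines are {\it parallel} if their stabilisers intersect non trivially.
This is an equivalence relation.

\begin{lem} \label{par}
Let $G$ be free by cyclic.\\
(i) If $\chi(a)\neq 0$ then the commensurator $E$ of $\langle a\rangle$ is
the centraliser of $a^N$ for some $N>0$, and $E/\langle a^N\rangle$ is
finitely generated and virtually free.\\
(ii) If $L,L'$ are parallel lines from a given family then the function
$h\mapsto d(L(h),L'(h))$ varies by at most $C$.
\end{lem}
\begin{proof}
If $ga^mg^{-1}=a^n$ then applying $\chi$ gives $m=n$, so $E$ is the
increasing union of the centralisers of the $a^{n!}$. Each of these meets
$F$ in the fixed subgroup of an automorphism of $F$, whose rank is at most
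that of $F$ by \cite{bh}. An ascending chain of subgroups of bounded rank
in a free group terminates \cite{tak}. Hence $E\cap F$ is finitely generated
and so is $E$, which therefore centralises some $a^N$. Moreover $E\cap F$
embeds with finite index in $E/\langle a^N\rangle$.

For (ii), put $a=a_L$ and $b=a_{L'}$ and take $N$ as in (i), depending only
on the orbit of $L$. Then $b$ commutes with $a^N$ and has a power in common
with it. It follows that $b^{N\chi(a)}a^{-N\chi(b)}$ has finite order, so it
is trivial. Thus our function has period $N\chi(a)\chi(b)\leq C$ and the
result follows from (\ref{line}).
\end{proof}

We say that $G$ has {\it diverging lines} if for every family of lines
there is $D>0$ with the following property: whenever $L,L'$ in the family
are not parallel and each of the points $x,y$ is within $R$ of both $L$ and
$L'$, we have
\begin{equation} \label{div}
|\chi(x)-\chi(y)|\leq D(R+1).
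\end{equation}
This also does not depend on the model or the height function.

Now suppose that $G$ acts cocompactly and without inversions on a tree $T$
which is not a point. We call this a {\it transverse splitting} if every
edge stabiliser $G_e$ is infinite cyclic with $\chi(G_e)\neq 0$ and every
vertex stabiliser $G_v$ meets $F$ in a group of finite rank. Each $G_v$ is
then free by cyclic, using the restriction of $\chi$.

For such a splitting we always take the following model $X$, which comes
with an equivariant Lipschitz map $\pi:X\rightarrow T$. Over each vertex $v$
we put a copy of a Cayley graph of $G_v$ and over the midpoint of each edge
$e$ we put a free $G_e$-orbit $L_e$. We join every point of $L_e$ to one
point over each end of $e$, making all choices equivariantly. The $L_e$ form
a family of disjoint lines, the {\it edge lines}. The {\it piece} $Y_v$ is
the union of $\pi^{-1}(v)$ with the lines of the edges at $v$. It is a model
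for $G_v$. Adjacent points of $X$ lie in a common piece, and a path from
$Y_v$ to $Y_{v'}$ meets $L_e$ for every edge $e$ between $v$ and $v'$.

\begin{lem} \label{undist}
The path metric of $Y_v$ is at most $C$ times the metric induced from $X$.
\end{lem}
\begin{proof}
Retract $X$ onto $Y_v$ by sending a point $x$ that lies beyond the edge $e$
at $v$ to $L_e(\chi(x))$. As $\chi$ is Lipschitz and (\ref{line}) holds in
the model $Y_v$, adjacent points are sent to points at most $C$ apart in
$Y_v$.
\end{proof}

We may therefore use the metric of $X$ on all of the pieces.

\begin{prop} \label{diverge}
If $G$ has a transverse splitting in which every vertex group has diverging
lines then $G$ has diverging lines.
\end{prop}
\begin{proof}
Take a family of lines. For $L$ in this family let $\kappa_L$ be the
translation length of $a_L$ on $T$ divided by $\chi(a_L)$, so that
$\kappa_L$ takes finitely many values. There is a path
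$\xi_L:\R\rightarrow T$ with $\pi(L(h))$ within $C$ of $\xi_L(h)$, where
$\xi_L$ runs along the axis of $a_L$ at speed $\kappa_L$, or is constant if
$\kappa_L=0$.

Let $L,L',x,y,R$ be as in (\ref{div}), with $h=\chi(x)\leq h'=\chi(y)$.
Then $\xi_L$ and $\xi_{L'}$ are within $R'=C(R+1)$ of each other at both
$h$ and $h'$. Consequently $|\kappa_L-\kappa_{L'}|(h'-h)\leq 2R'$, which
deals with the case where the speeds differ.

Next suppose that $\kappa_L=\kappa_{L'}=\kappa>0$. If $\kappa(h'-h)-2R'$ is
positive then the two axes share a segment of this length, along which they
run in the same direction. Let $b$ and $b'$ be the powers of $a_L$ and
$a_{L'}$ on which $\chi$ equals $M=\chi(a_L)\chi(a_{L'})$. Both translate by
$\kappa M$. If the shared segment were longer than $\kappa M+2$ then
$b^{-1}b'$ would fix an edge. But $\chi(b^{-1}b')=0$ and $\chi$ is injective
on edge groups, so $b=b'$ and the lines would be parallel. Hence
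$\kappa(h'-h)\leq 2R'+\kappa M+2$, as required.

Finally suppose that both speeds are zero. Equivariantly replacing each
such line by another orbit of its stabiliser, which moves it by at most $C$,
we can assume that $L\subseteq Y_v$ and $L'\subseteq Y_{v'}$ belong to fixed
families of lines for $G_v$ and $G_{v'}$. List $L$, then the edge lines
between $v$ and $v'$ in order, then $L'$. Some consecutive lines $J,J'$ in
this list are not parallel, and they lie in one piece. There is a path from
$L$ to $L'$ staying within $R$ of $x$ and it meets both $J$ and $J'$. The
same holds for $y$. Thus $x$ and $y$ are within $R$ of points of $J$ which
are within $2R$ of $J'$. We now apply (\ref{div}) in this piece, using
Lemma \ref{undist} and the fact that there are finitely many orbits of
pieces.
\end{proof}

\section{Bicombing a transverse splitting}
Bicombings of neighbouring pieces need not agree on their common line, so
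we first correct this. A linear bicombing $\sigma$ is {\it straight} on a
family of lines if, whenever $x,y$ lie on a line $L$ of the family, the path
$\sigma(x,y,\cdot)$ is close to
\[t\mapsto L\big(\chi(x)+\epsilon\min\{t,|\chi(y)-\chi(x)|\}\big),\]
where $\epsilon$ is the sign of $\chi(y)-\chi(x)$. In the next two results
$X$ can be any model.

\begin{lem} \label{vert}
Suppose that the free by cyclic group $G$ has a linear bicombing $\sigma$,
and take a family of lines. Then for each parallel class $B$ in this family
there is a map $V_B:X\times\R\rightarrow X$ such that\\
(i) the maps $V_B$ are uniformly coarsely Lipschitz,\\
(ii) $V_{gB}(gx,h+\chi(g))=gV_B(x,h)$ for $g\in G$,\\
(iii) if $x\in L\in B$ then $d(V_B(x,h),L(h))\leq C$ for all $h$.
\end{lem}
\begin{proof}
There are finitely many orbits of classes, so it is enough to treat one
class $B$, equivariantly under its stabiliser $E$. By Lemma \ref{par} this
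is the centraliser of an element $b$ with $\chi(b)>0$ which stabilises a
line of $B$, and $E/\langle b\rangle$ is finitely generated and virtually
free. Hence $E/\langle b\rangle$ acts properly and cocompactly on a locally
finite tree $S$, possibly a point \cite{kps}. Fix $o\in X$ and $p_0\in S$.

We first use the centraliser argument of \cite{gs,ab} to show that there is
$\lambda>0$ with $d(gp_0,g'p_0)\leq\lambda d(go,g'o)$ for $g,g'\in E$.
As $b$ moves all points of $Eo$ by the same amount, (B1) and (B2) imply
that $d(z,bz)\leq C$ for every $z=\sigma(go,g'o,t)$. The points satisfying
this inequality form finitely many orbits under the centraliser $E$, so they
lie within $C$ of $Eo$. By (B3) we can thus get from $go$ to $g'o$ in at
most $C(d(go,g'o)+1)$ steps of bounded size through $Eo$, which provides
$\lambda$.

For $x\in X$ and $p\in S$ we now put
\[f_x(p)=\max_{g\in E}\big(d(p,gp_0)-2\lambda d(x,go)\big).\]
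If $g_0o$ is a nearest point of $Eo$ to $x$ then any term with
$d(x,go)>3d(x,g_0o)$ is less than the term for $g_0$. So $f_x$ is a maximum
of finitely many terms and attains its minimum at some point $m\in S$. Given
$p\neq m$, one of the terms that are maximal at $m$ must have $m$ on the
segment from $gp_0$ to $p$, as otherwise a small move towards $p$ would
decrease $f_x$. Therefore
\[f_x(p)\geq f_x(m)+d(m,p)\quad\mbox{for all }p\in S.\]
In particular $m=m(x)$ is unique, so $m:X\rightarrow S$ is $E$-equivariant.
On adding this inequality for $(x,m(x'))$ to the one for $(x',m(x))$ and
using $|f_x-f_{x'}|\leq 2\lambda d(x,x')$, we see that $m$ is
$2\lambda$-Lipschitz.

Let $E$ act on $S\times\R$, using translation by $\chi$ on the second
factor. This action is proper and cocompact, and it is free because $E$ is
torsion free. Sending a bounded set of orbit representatives to $o$ defines
an equivariant coarsely Lipschitz map $\iota:S\times\R\rightarrow X$, and we
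set $V_B(x,h)=\iota(m(x),h)$. This gives (i) and (ii). Any $L\in B$ is
stabilised by a power of $b$, which acts trivially on $S$. So $m(L)$ is
finite and the distance in (iii) is periodic in $h$, whence it is bounded.
The bound is uniform as $B$ consists of finitely many $E$-orbits.
\end{proof}

\begin{prop} \label{straight}
If a free by cyclic group has diverging lines and a linear bicombing then it
has a linear bicombing that is straight on any given family of lines.
\end{prop}
\begin{proof}
Take $D$ as in (\ref{div}). For a parallel class $B$ let
\begin{eqnarray*}
\nu_B(x,y)&=&\min_{L\in B}\big(d(x,L)+d(y,L)\big),\\
u_B(x,y)&=&\max\{0,\,|\chi(x)-\chi(y)|-D(\nu_B(x,y)+1)\}.
\end{eqnarray*}
The functions $u_B$ are uniformly Lipschitz, and by (\ref{div}) at most one
of them is positive at $(x,y)$. If none is then we put $u=0$ and
$\sigma^*(x,y,t)=\sigma(x,y,t)$. If $u=u_B(x,y)>0$ then, with $\epsilon$ the
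sign of $\chi(y)-\chi(x)$, we put
\[\rho(t)=\sigma\big(x,V_B(x,\chi(x)+\epsilon t),\mu t\big),\qquad
\sigma^*(x,y,t)=\left\{\begin{array}{ll}
\rho(t)&t\leq u,\\ \sigma(\rho(u),y,t-u)&t\geq u,\end{array}\right.\]
where $\mu$ is a constant to be chosen. Now $\rho(0)=x$ and, for fixed $B$
and $\epsilon$, the point $\rho(t)$ is a uniformly coarsely Lipschitz
function of $(x,t)$. As $u\leq Cd(x,y)$ we obtain (B3), and (B1) is clear.

For (B2) it remains to see that the paths are close when we move $x$ or $y$
to an adjacent point. This follows from the formula if both pairs have
$u>0$ with the same $B$ and $\epsilon$. In every other case both pairs have
$u\leq C$, so both paths are close to $\sigma(x,y,\cdot)$.

Lastly let $x,y\in L\in B$. If $|\chi(x)-\chi(y)|\leq D$ then all paths in
question have bounded diameter. Otherwise $u=|\chi(x)-\chi(y)|-D$. By Lemma
\ref{vert} (iii) the point $V_B(x,\chi(x)+\epsilon t)$ is within $C$ of
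$L(\chi(x)+\epsilon t)$, hence within $C(t+1)$ of $x$. By (B3) we can choose
$\mu$ so that $\rho(t)$ equals this point for all $t\geq 1$. Then $\rho$
follows $L$ and $\rho(u)$ is within $C$ of $y$, so $\sigma^*$ is straight.
\end{proof}

For the rest of this section $G$ has a transverse splitting in which every
vertex group has diverging lines and a linear bicombing. Applying
Proposition \ref{straight} to one vertex from each orbit, we obtain a
$G$-invariant collection of linear bicombings $\sigma_v$ of the pieces
$Y_v$, each of which is straight on the edge lines in $Y_v$.

A {\it route} for a point $x$ is a geodesic $v_0,\ldots,v_n$ in $T$ with
$x\in Y_{v_0}$. Let $L_i$ be the line of the edge from $v_{i-1}$ to $v_i$ and
put $\alpha_0=0$, $\alpha_i=d(x,L_i)$, so that
$0\leq\alpha_1<\alpha_2<\ldots<\alpha_n$. Our aim is to choose a point on
each $L_i$ and a time at which to be there.

For $1\leq i<n$ let $w_i(h)=d(L_i(h),L_{i+1}(h))\geq 1$. We call $i$ a
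{\it turn} if $L_i$ and $L_{i+1}$ are not parallel. In this case
(\ref{div}) shows that there is a least integer $c_i$ minimising $w_i$ and,
on applying it to the points $L_i(h)$ and $L_i(c_i)$, that
\begin{equation} \label{corner}
|h-c_i|\leq Cw_i(h)\quad\mbox{for all }h\in\Z.
\end{equation}
Note that $c_i$ does not depend on $x$.

To make estimates we take a shortest path from $x=q_0$ to $L_n$ and let
$q_i$ be its first point on $L_i$. Set $\eta_i=\chi(q_i)$ and
$\lambda_i=d(q_i,q_{i+1})$. Using (\ref{line}) and (\ref{corner}) we have
\begin{equation} \label{geod}
\sum_{i<n}\lambda_i=\alpha_n,\quad
|\eta_{i+1}-\eta_i|\leq C\lambda_i,\quad
w_i(\eta_i)\leq C\lambda_i,\quad
|c_i-\eta_i|\leq C\lambda_i,
\end{equation}
the last of these holding at turns. If we apply this to the initial part
$v_0,\ldots,v_{i+1}$ of the route, we find a fixed positive integer $C_1$
such that
\begin{equation} \label{c1}
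|c_i-\chi(x)|\leq C_1\alpha_{i+1}\quad\mbox{at every turn }i.
\end{equation}

We now define integer heights. Let $h_1=\chi(x)$ and let $h_{i+1}=h_i$ if
$i$ is not a turn. If $i$ is a turn then $h_{i+1}$ is the nearest point to
$c_i$ in the interval
\begin{equation} \label{bracket}
[\,\chi(x)-4C_1\alpha_i,\ \chi(x)+4C_1\alpha_i\,].
\end{equation}
We say that the turn is {\it missed} if $h_{i+1}\neq c_i$. By (\ref{c1}),
\begin{equation} \label{jump}
\alpha_{i+1}>4\alpha_i\quad\mbox{at every missed turn }i.
\end{equation}
Our points are $z_0=x$ and $z_i=L_i(h_i)$. We put $\ell_i=d(z_i,z_{i+1})$ if
$i$ is zero or a turn, and $\ell_i=\min w_i$ otherwise. In the latter case
$\ell_i$ does not depend on $x$ and is within $C$ of $d(z_i,z_{i+1})$ by
Lemma \ref{par} (ii).

\begin{lem} \label{length}
There is a constant $C_2>0$ such that
$\ell_0+\ldots+\ell_{n-1}\leq C_2\alpha_n$ for every point and every route.
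\end{lem}
\begin{proof}
If $i$ is not a turn then $\ell_i\leq C\lambda_i$ by (\ref{line}) and
(\ref{geod}). If $i$ is zero or a turn, put $\delta_i=|h_{i+1}-\eta_i|$, so
that $\delta_0=0$. At a missed turn (\ref{c1}) and (\ref{jump}) give
\[|h_{i+1}-c_i|\leq C_1\alpha_{i+1}\leq 2C_1(\alpha_{i+1}-\alpha_i).\]
Together with (\ref{geod}) this shows that the $\delta_i$ have sum at most
$C\alpha_n$. Now take a turn $i$ and let $j$ be the previous turn, or zero
if there is none. Then $h_i=h_{j+1}$ and so
\[\ell_i\leq C|h_i-\eta_i|+w_i(\eta_i)+C\delta_i
\leq C(\delta_j+\lambda_j+\ldots+\lambda_i+\delta_i).\]
On summing over the turns, each $\delta$ and each $\lambda$ appears at most
twice.
\end{proof}

The partial sums of the $\ell_i$ are not suitable as times, since a change
in $x$ can affect them at every missed turn. However (\ref{jump}) says that
at a missed turn we gain a distance comparable to the whole journey so far.
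We can therefore afford to wait there for long enough to erase all earlier
discrepancies. This is achieved by setting
\[s_k=\max_{0\leq j\leq k}\big(2C_2\alpha_j+\ell_j+\ldots+\ell_{k-1}\big),\]
where the sum is empty when $j=k$. We have
\begin{equation} \label{times}
s_0=0,\qquad s_{k+1}\geq s_k+\ell_k,\qquad s_k\leq 3C_2\alpha_k.
\end{equation}
Define a path by
\[\gamma_x(t)=\sigma_{v_i}\big(z_i,z_{i+1},\mu(t-s_i)\big)
\quad\mbox{for }s_i\leq t\leq s_{i+1}\]
and $\gamma_x(t)=z_n$ for $t\geq s_n$. Every $\ell_i$ is at least 1, except
that $\ell_0=s_1=0$ when $x\in L_1$. Hence we can fix the constant $\mu$ so
that each part has arrived at $z_{i+1}$ by time $s_{i+1}$, and the paths
$\gamma_x$ are uniformly coarsely Lipschitz. Observe that $z_k$, $s_k$ and
the restriction of $\gamma_x$ to $[0,s_k]$ depend only on $x$ and
$v_0,\ldots,v_k$.

\begin{lem} \label{stable}
Each of the following changes moves every $z_k$ and $s_k$ by at most $C$,
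and replaces $\gamma_x$ by a close path:\\
(a) replacing $x$ by an adjacent point $x'\in Y_{v_0}$,\\
(b) deleting $v_0$ from the route when $x\in L_1$ (where we keep the
numbering of the remaining vertices).
\end{lem}
\begin{proof}
In (a) we use primes for the data of $x'$. Clearly
$|\alpha_i-\alpha_i'|\leq 1$. The ends of the interval (\ref{bracket}) move
by at most $C$ and $c_i$ does not move, so $|h_i-h_i'|$, $d(z_i,z_i')$ and
$|\ell_i-\ell_i'|$ are all at most $C$.

Given $k$, let $j$ be the largest index at which the maximum defining $s_k$
is attained. For $j\leq i<k$ we compare its term with the term for $i+1$ and
use Lemma \ref{length}, obtaining
\[2C_2\alpha_{i+1}<2C_2\alpha_j+\ell_j+\ldots+\ell_i
\leq 2C_2\alpha_i+C_2\alpha_{i+1}.\]
Thus $\alpha_{i+1}<2\alpha_i$, so by (\ref{jump}) no turn in this range is
missed by $x$. If such a turn is missed by $x'$ then
$\alpha_{i+1}+1>4(\alpha_i-1)$, which forces $\alpha_i\leq 2$ and hence
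$i\leq 3$. Consequently no turn $i$ with $\max\{j,4\}\leq i<k$ is missed by
either point. At all of these turns except perhaps the first we then have
$h_i=h_i'$ and $h_{i+1}=h_{i+1}'$, so that $\ell_i=\ell_i'$. As the other
$\ell_i$ with $i\geq 1$ and $i$ not a turn are independent of the point, we
conclude that $\ell_i\neq\ell_i'$ for at most five $i$ with $j\leq i<k$.
Hence
\[s_k\leq 2C_2\alpha_j'+\ell_j'+\ldots+\ell_{k-1}'+C\leq s_k'+C,\]
and the reverse inequality follows by symmetry.

In (b) we have $z_1=x$ and $\alpha_1=\ell_0=0$. Also $h_2=\chi(x)$ both before
and after the deletion, because (\ref{bracket}) is a single point when
$i=1$. So the $z_i$ are unaltered, as are all of the $\ell_i$ except for
$\ell_1$, and this changes by at most $C$. The same is therefore true of
each $s_k$.

In both cases the two paths consist of corresponding parts whose endpoints,
starting times and finishing times are within $C$ of each other. Since the
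$\sigma_v$ and the paths themselves are uniformly coarsely Lipschitz, the
paths are close.
\end{proof}

The following lemma is the only place where straightness is used.

\begin{lem} \label{agree}
For each $R$ there is $R'$ such that if $p,q\in Y_v$ and $p',q'\in Y_{v'}$
satisfy $d(p,p')\leq R$ and $d(q,q')\leq R$ then
$d(\sigma_v(p,q,t),\sigma_{v'}(p',q',t))\leq R'$ for all $t$.
\end{lem}
\begin{proof}
There are at most $R+1$ edges between $v$ and $v'$, and the line of each one
contains a point within $R$ of $p$ and a point within $R$ of $q$. The
bicombings on the two sides of this line give close paths between these two
points, because both are straight. We pass from one such pair of points to
the next by using (B2) in the piece that contains both pairs.
\end{proof}

We can now prove the main result of this section.

\begin{thm} \label{comb}
Suppose that a free by cyclic group $G$ has a transverse splitting in which
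every vertex group has diverging lines and a linear bicombing. Then $G$ has
diverging lines and a linear bicombing.
\end{thm}
\begin{proof}
The first part is Proposition \ref{diverge}. For the second, given
$x,y\in X$ we take a geodesic $v_0,\ldots,v_n$ in $T$ with $x\in Y_{v_0}$
and $y\in Y_{v_n}$. This is a route for $x$, giving $\gamma_x$ and times
$s_i$. Its reverse is a route for $y$, giving $\gamma_y$, and we write $r_i$
for the time that it assigns to $L_i$. On putting $r_{n+1}=0$ and
$r_0=s_{n+1}=\infty$, we have for $0\leq i\leq n$ that
\[\gamma_x(t)\in Y_{v_i}\mbox{ if }s_i\leq t\leq s_{i+1},\qquad
\gamma_y(t)\in Y_{v_i}\mbox{ if }r_{i+1}\leq t\leq r_i.\]
Define the meeting time to be
\[\tau=\min_{0\leq i\leq n}\max\{s_i,r_{i+1}\}.\]
If $i$ is the largest index with $s_i\leq r_i$ then $r_{i+1}<s_{i+1}$, so
$\max\{s_i,r_{i+1}\}$ lies in both of the intervals above. It equals $\tau$,
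since the terms with larger index are at least $s_{i+1}$ and those with
smaller index are at least $r_i$. Thus $p=\gamma_x(\tau)$ and
$q=\gamma_y(\tau)$ both lie in $Y_{v_i}$. By (\ref{times}) we have
$\tau\leq s_n\leq 3C_2d(x,y)$ and hence $d(p,q)\leq C(d(x,y)+1)$. So there is
a constant $C_3$ such that $\sigma_{v_i}(p,q,\cdot)$ has arrived at $q$ by
time $\theta=C_3(d(x,y)+1)$. We set
\[\sigma(x,y,t)=\left\{\begin{array}{ll}
\gamma_x(t)&0\leq t\leq\tau,\\
\sigma_{v_i}(p,q,t-\tau)&\tau\leq t\leq\tau+\theta,\\
\gamma_y(2\tau+\theta-t)&\tau+\theta\leq t\leq 2\tau+\theta,\\
y&2\tau+\theta\leq t.
\end{array}\right.\]
These paths are uniformly coarsely Lipschitz in $t$ and satisfy (B3). The
only choice made was that of $v_0$ or $v_n$ when $x$ or $y$ lies on an edge
line. As $G$ acts freely on $X$ this can be done equivariantly, giving (B1).

Any two adjacent points lie in a common piece. So for (B2) it is enough to
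show that the changes (a) and (b) of Lemma \ref{stable}, made at either end,
produce a close path. We do this at $x$, the argument at $y$ being the same.
Under (a) the $s_k$ move by at most $C$ while the $r_k$ and $\gamma_y$ are
unaltered, so $\tau$ moves by at most $C$. Under (b) we also lose the term
$\max\{s_0,r_1\}=r_1$ from the minimum. But here $s_1=0$, so this is no less
than the next term $r_2$, and again $\tau$ moves by at most $C$. Moreover
$\tau\leq r_2$ both before and after (b), and $\gamma_y$ is unaltered on
$[0,r_2]$.

In both cases it follows that $p$ and $q$ move by at most $C$, as does
$\theta$. The middle parts of the two paths might lie in different pieces
but they are close by Lemma \ref{agree}. The first parts are close by Lemma
\ref{stable} and the last parts run along the same path $\gamma_y$. As the
times at which these parts begin and end differ by at most $C$, we are done.
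\end{proof}

\section{All free by cyclic groups}
The monodromy of a free by cyclic group is the outer automorphism of $F$
induced by an element on which $\chi$ takes its least positive value. It has
polynomial growth if the length of each conjugacy class grows at most
polynomially under iteration. The next lemma is well known. We include the
argument because it is important here that we do not pass to a power of the
monodromy.

\begin{lem} \label{split}
If $F\neq 1$ and the monodromy $\phi$ has polynomial growth then $G$ has a
transverse splitting in which each $F\cap G_v$ has smaller rank than $F$ and
each $G_v$ has monodromy of polynomial growth.
\end{lem}
\begin{proof}
By \cite{bh} we can represent $\phi$ by a relative train track map $f$ of a
finite graph $\Gamma$ with no vertices of valence one (in rank one we use a
homeomorphism of a circle). No stratum grows exponentially, and the top
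stratum is not a zero stratum because $f$ is surjective. Therefore the
transition matrix of the top stratum is a permutation matrix.

In the universal cover of $\Gamma$ we collapse all edges lying over the
lower strata. This gives a tree $T$ on which $F$ acts cocompactly with
trivial edge stabilisers, and whose vertex stabilisers are proper free
factors of $F$. A lift of $f$ induces a map of $T$ which takes edges to
edges. It permutes the $F$-orbits of edges and intertwines the action by an
automorphism of $F$, so it is a bijection on edges and hence an automorphism
of $T$. The action thus extends to $G$, and we subdivide $T$ to remove any
inversions. As $F$ has finitely many orbits of vertices and edges, $\chi$ is
non zero on every stabiliser, so the splitting is transverse. The monodromy
of $G_v$ is obtained by restricting a representative of a power of $\phi$ to
a free factor, and so it has polynomial growth.
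\end{proof}

\begin{co} \label{poly}
A free by cyclic group whose monodromy has polynomial growth has diverging
lines and a linear bicombing.
\end{co}
\begin{proof}
If $F=1$ then $G\cong\Z$, which has a linear bicombing and in which all
lines are parallel. We now use induction on the rank of $F$, by means of
Lemma \ref{split} and Theorem \ref{comb}.
\end{proof}

To deal with exponential growth we need linear bicombings to pass from
peripheral subgroups to a relatively hyperbolic group. This is a standard
type of argument (the biautomatic version is in \cite{reb}) and it is short
in our setting.

\begin{prop} \label{relhyp}
If the finitely generated group $G$ is hyperbolic relative to
$P_1,\ldots,P_m$ and each $P_k$ has a linear bicombing then so does $G$.
\end{prop}
\begin{proof}
Let $d$ be a word metric on $G$ and let $\hat d$ be the metric obtained by
adding all of the $P_k$ to the generating set. We refer to $\hat d$-geodesics
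as relative geodesics, but otherwise distances are measured by $d$. The $P_k$
are undistorted (\cite{os} Lemma 5.4), and there is $\varepsilon\geq 1$ with
the following two properties.\\
(i) (\cite{hr} Lemma 8.8) Each vertex of a relative geodesic is within
$\varepsilon$ of any $d$-geodesic having the same endpoints.\\
(ii) (\cite{os} Proposition 3.15 and Theorem 3.23) Take two relative
geodesics whose initial points are at most 1 apart, as are their terminal
points. Then each vertex of one is within $\varepsilon$ of a vertex of the
other. Moreover if an edge of one is labelled by an element of $P_k$ and has
ends more than $\varepsilon$ apart then the other has an edge in the same
coset of $P_k$, with corresponding ends at most $\varepsilon$ apart.

Choose relative geodesics $x=z_0,\ldots,z_n=y$ equivariantly and put
\[t_i=d(x,z_i)+(2\varepsilon+1)\hat d(x,z_i).\]
Then $t_n\leq Cd(x,y)$ and, on applying (i) to $z_0,\ldots,z_{i+1}$,
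\[d(z_i,z_{i+1})+1\leq t_{i+1}-t_i\leq d(z_i,z_{i+1})+2\varepsilon+1.\]
If the edge from $z_i$ to $z_{i+1}$ is labelled by an element of $P_k$ then
during $[t_i,t_{i+1}]$ we follow the bicombing of $P_k$, translated to
$z_iP_k$ and speeded up by a fixed factor so that it arrives in time. For
any other edge we stay at $z_i$ and step to $z_{i+1}$ at time $t_{i+1}$.
After $t_n$ we stay at $y$. These paths satisfy (B1) and (B3) and are
uniformly coarsely Lipschitz.

Now move $x$ or $y$ by one step. The formula for $t_i$ is a Lipschitz
function of $(x,z_i)$, so vertices of the two relative geodesics that are
within $\varepsilon$ of each other are visited at times at most $C$ apart.
By (ii) the paths are thus within $C$ of each other at every $t_i$, after
$t_n$, and throughout $[t_i,t_{i+1}]$ if $d(z_i,z_{i+1})\leq\varepsilon$.
On the remaining intervals we use the second part of (ii), along with (B2)
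for $P_k$.
\end{proof}

\begin{thm} \label{main}
For every automorphism $\phi$ of a finitely generated free group $F$, the
group $F\rtimes_\phi\Z$ has a linear bicombing.
\end{thm}
\begin{proof}
If $\phi$ has polynomial growth then this is Corollary \ref{poly}. Otherwise
we use the theorem of Gautero and Lustig \cite{gl}, Ghosh \cite{gh} and
Dahmani and Li \cite{dl}. This states that $F\rtimes_\phi\Z$ is hyperbolic
relative to a finite (possibly empty) collection of subgroups, each of which
is the mapping torus of a polynomially growing automorphism of a finitely
generated subgroup of $F$. These subgroups have linear bicombings by
Corollary \ref{poly}, so Proposition \ref{relhyp} applies.
\end{proof}

We record some consequences. Part (i) is the theorem of \cite{bg} and the
solvability in (ii) is the theorem of \cite{bmmv}, neither of which was used
above.

\begin{co}
Let $G$ be a free by cyclic group. Then\\
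(i) $G$ satisfies a quadratic isoperimetric inequality,\\
(ii) if $a,b\in G$ are conjugate then they have a conjugator of length at
most $C^{|a|+|b|+1}$, so the conjugacy problem is solvable,\\
(iii) every asymptotic cone of $G$ is contractible.
\end{co}
\begin{proof}
These are the usual arguments, as in \cite{gs,ab}. For (i), joining one
vertex of a loop of length $n$ to all of the others divides it into at most
$Cn^2$ loops of bounded length.

For (ii), suppose that $ag=gb$ and put $g_t=\sigma(1,g,t)$. Then
$ag_t=\sigma(a,gb,t)$, so $|g_t^{-1}ag_t|\leq C(|a|+|b|+1)$. Thus we can get
from $a$ to $b$ within a ball of this radius by successively conjugating
with elements of bounded length, and a shortest such sequence has no
repetitions.

For (iii), on rescaling both space and time $\sigma$ converges to a
Lipschitz map $\sigma_\omega$ on the cone, with $\sigma_\omega(x,y,0)=x$ and
$\sigma_\omega(x,y,t)=y$ for $t\geq Cd(x,y)$. For a fixed point $o$, the map
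$(y,u)\mapsto\sigma_\omega(o,y,uCd(o,y))$ with $0\leq u\leq 1$ is a homotopy
from a constant to the identity.
\end{proof}

\section{Examples}
We finish with two examples of tubular groups, which show that the
homomorphism $\chi$ gives more than the known methods and that it cannot be
left out.

\medskip\noindent
{\bf Example 5.1}: The Gersten group\\
This is
$G=\langle a,b,s,t\,|\,[a,b],\ sas^{-1}=ab,\ tat^{-1}=ab^{-1}\rangle$.
The homomorphism sending $a$ to 1 and the other generators to 0 is non zero
on both edge groups, and its kernel is free of rank 3. The elements $a$,
$ab$ and $ab^{-1}$ are conjugate, but in $\langle a,b\rangle\cong\Z^2$ the
first is the midpoint of the other two. No Euclidean norm gives all three
the same length, which is why $G$ has no proper semisimple action on a
CAT(0) space \cite{ger}. Nor is $G$ hierarchically hyperbolic
\cite{mp,bggh}. Our construction asks only that the three elements have the
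same non zero height, and so $G$ has a linear bicombing. Here a single
application of Theorem \ref{comb} is enough, with $\Z^2$ as the vertex
group.

\medskip\noindent
{\bf Example 5.2}: The Brady - Bridson groups\\
For integers $p\geq q\geq 1$ let
\[G_{p,q}=\langle a,b,s,t\,|\,[a,b],\ sa^qs^{-1}=a^pb,\
ta^qt^{-1}=a^pb^{-1}\rangle.\]
If $p=q$ then the homomorphism of the last example is still defined and is
non zero on the edge groups. So $G_{p,p}$ is free by cyclic by \cite{but}
Theorem 2.1 and has a linear bicombing. If $p>q$ then every homomorphism to
$\Z$ kills the edge groups, and by \cite{bb} the Dehn function is
$n^{2\log_2(2p/q)}$, which rules out a linear bicombing. Thus $G_{p,q}$ has
a linear bicombing if and only if $p=q$, even though all of these groups
have the same underlying graph, vertex group and edge groups.

\end{document}
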